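\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\X{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}\par\medskip}

\title{{\sc Differential transcendence \\ of the Poincar\'e map.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \vspace{-1.5cm}

\begin{abstract}
An inverse integrating factor of a planar differential system yields a first order differential equation for its Poincar\'e map. We prove a converse for polynomial systems which covers algebraic differential equations of every order. Consider the return map of a limit cycle, a focus or an attracting polycycle. If the system has a Riccati first integral, this map satisfies an algebraic differential equation of order at most three on every algebraic transversal. Otherwise it satisfies no algebraic differential equation, except possibly on countably many algebraic curves. On a general line across a limit cycle or a polycycle, the least order is one exactly when there is an algebraic inverse integrating factor, and it is at most two exactly when there is a Liouvillian first integral. The transcendental alternative holds for the van der Pol oscillator, for every limit cycle of a classical Li\'enard equation, and for the limit cycles of almost all polynomial systems.
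\end{abstract}
{\small{\noindent 2020 {\it AMS Subject Classification:} 34C07, 34C05, 34M15, 12H05, 37F75.}}

\section{Introduction and main results \label{sect1}}

This work deals with planar differential systems
\begin{equation}\label{sys}
\dot{x} = P(x,y), \quad \dot{y} = Q(x,y),
\end{equation}
where $P$ and $Q$ are coprime real polynomials and $P\not\equiv0$. We write $\X=P\partial_x+Q\partial_y$. An {\it inverse integrating factor} is a nonzero solution $V$ of $\X V=V\,{\rm div}\X$.

Garc\'{\i}a, Giacomini and Grau \cite{GGG} found that such a function provides a differential equation for the Poincar\'e map. Let $\Sigma$ be a transversal arc, parameterized by $q(\sigma)$, with return map $\Pi$, and let $V$ be defined along the orbits that join $\Sigma$ to itself. Their identity can be written as
\begin{equation}\label{ggg}
v(\Pi(\sigma))=v(\sigma)\,\Pi'(\sigma),\qquad v(\sigma)=\frac{V(q(\sigma))}{\det\big(\X(q(\sigma)),q'(\sigma)\big)}.
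\end{equation}
They used it to obtain $\Pi$ by quadratures, and to read off from $V$ the multiplicity of a limit cycle and the cyclicity of a homoclinic loop. Equations of this form also underlie later work on piecewise linear systems \cite{CF,CFN} and on monodromic singular points \cite{GG}.

The method requires $V$ to be known. Enciso and Peralta-Salas \cite{EP} proved that an analytic $V$ exists near every hyperbolic limit cycle, but existence does not give a formula. This leaves open the scope of (\ref{ggg}) and of any possible substitute for it. {\it For which polynomial systems does the Poincar\'e map satisfy an algebraic differential equation, of whatever order?} We answer this question for all algebraic transversals outside a countable set.

\begin{definition}
The {\it order} of an analytic function $\varphi(\sigma)$ is the least $n\geq0$ such that $\mathcal{F}(\sigma,\varphi,\varphi',\ldots,\varphi^{(n)})\equiv0$ for some nonzero complex polynomial $\mathcal{F}$. If there is no such $n$, the order is $\infty$ and $\varphi$ is called {\it hypertranscendental}.
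\end{definition}

The order is the transcendence degree of $\C(\sigma,\varphi,\varphi',\ldots)$ over $\C(\sigma)$. It is not changed by analytic continuation, by inversion, or by algebraic changes of the two variables. Functions of finite order are closed under algebraic operations, derivatives, primitives, composition and inversion, see \cite{Rubel}. They include the elementary, Liouvillian, hypergeometric, elliptic, Painlev\'e and Pfaffian functions. A hypertranscendental function therefore has no finite expression in terms of these.

On the side of the vector field we use a classical hierarchy, in which first integrals are local, holomorphic, nonconstant and possibly complex valued.

\begin{definition}\label{defnu}
The {\it integrability order} $\nu(\X)$ is the least $n\in\{1,2,3\}$ for which {\rm (\ref{sys})} has a first integral $H$ such that the $n$-th of the expressions
\[
(H_y)^m \ \ \mbox{(for some integer $m\geq1$)},\qquad \frac{H_{yy}}{H_y},\qquad \frac{H_{yyy}}{H_y}-\frac32\Big(\frac{H_{yy}}{H_y}\Big)^2
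\]
is a rational function of $(x,y)$. If there is no such $n$, we put $\nu(\X)=\infty$.
\end{definition}

Since $P/H_y$ is an inverse integrating factor, $\nu(\X)=1$ means that there is an algebraic inverse integrating factor. By Singer's theorem \cite{Singer}, $\nu(\X)\leq2$ means that there is a Liouvillian first integral. When $\nu(\X)\leq3$ one says that the system has a {\it Riccati first integral}, or that it is transversely projective \cite{Casale}.

An {\it algebraic section} is an open analytic arc which is transversal to $\X$ and lies in a real algebraic curve. We parameterize it by $x$ or by $y$. A {\it transition map} is the germ of map between two sections obtained by following an arc of orbit, forwards or backwards. A {\it return section} is a bounded algebraic section $\Sigma$ such that, for $\X$ or for $-\X$, the Poincar\'e map $\Pi:\Sigma\to\Sigma$ is defined everywhere, has an analytic return time, and is not the identity. This map is increasing, so every point that is not fixed has an infinite orbit.

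A short algebraic transversal ending on a limit cycle is a return section. The same holds for a compact polycycle that attracts or repels the orbits on that side, and for a short ray issuing from a nondegenerate focus. Our main result is the following dichotomy.

\begin{theorem}\label{thmain}
Consider the polynomial system {\rm (\ref{sys})}.
\begin{itemize}
\item[{\rm (a)}] If $\nu(\X)\leq3$, every transition map between algebraic sections, and in particular every Poincar\'e map on such a section, has order at most $\nu(\X)$.
\item[{\rm (b)}] If $\nu(\X)=\infty$, there is a countable set $\mathcal{E}$ of algebraic curves such that the Poincar\'e map of every return section not contained in a curve of $\mathcal{E}$ is hypertranscendental.
\end{itemize}
\end{theorem}

All proofs are given in Section \ref{sect2}. Part (a) is the easy direction, of the same nature as (\ref{ggg}). Part (b) says that if the return map of a single limit cycle satisfies some algebraic differential equation on uncountably many curves, then the whole system has a Riccati first integral. The equations may have any order and may depend on the curve in an arbitrary way.

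The least order of an equation for $\Pi$ can also be determined.

\begin{theorem}\label{thorder}
Let $p$ be a regular point of {\rm (\ref{sys})}. For all but countably many lines through $p$, the Poincar\'e map of every return section contained in the line has order exactly $\nu(\X)$.
\end{theorem}

Take $p$ on a limit cycle or on a polycycle as above. On a general line through $p$, the map $\Pi$ then satisfies a first order algebraic equation if and only if there is an algebraic inverse integrating factor. This is the converse of (\ref{ggg}). It satisfies an equation of order at most two if and only if the system is Liouvillian integrable. Its order is never $0$ and never a finite number greater than $3$.

For maps that involve no return, such as the passage near a saddle, algebraic maps can occur because of symmetries. Nothing lies between them and the hypertranscendental ones.

\begin{theorem}\label{thtrans}
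If $\nu(\X)=\infty$, then for all but countably many pairs of irreducible algebraic curves, every transition map from the first curve to the second is either algebraic or hypertranscendental.
\end{theorem}

There is a simple way to check the hypothesis $\nu(\X)=\infty$. An {\it invariant algebraic curve} is given by a nonconstant $R\in\C[x,y]$ that divides $\X R$.

\begin{corollary}\label{corcurves}
If {\rm (\ref{sys})} has a return section and has no invariant algebraic curve, then $\nu(\X)=\infty$. Hence its Poincar\'e maps are hypertranscendental on all return sections outside countably many algebraic curves.
\end{corollary}

Almost every system of a given degree $d\geq2$ has no invariant algebraic curve \cite[\S25]{IY}. Explicit families, including the van der Pol oscillator, appear in Section \ref{sect3}. For these systems the inverse integrating factor of \cite{EP} has no closed form either.

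\begin{corollary}\label{corV}
Let $\nu(\X)=\infty$ and let $\Sigma$ be a return section not contained in a curve of $\mathcal{E}$. Let $V$ be an analytic inverse integrating factor on a connected open set containing $\Sigma$ and the arcs of orbit that define its Poincar\'e map. Then $V|_\Sigma$ is hypertranscendental.
\end{corollary}

The closest earlier result is Casale's theorem \cite{Casale} on the Galois groupoid of Malgrange \cite{Malgrange}. It gives the alternative $1,2,3,\infty$ for the differential equations satisfied {\it simultaneously by all} the transition maps of a codimension one foliation, with coefficients that are meromorphic in the two base points. Lei \cite{Lei} obtained the same alternative for first integrals of polynomial systems. Lemma \ref{lemlie} below is a form of these results, which go back to Lie, and we include a short proof. They do not apply directly to one return map, which need not satisfy the same equations as the other transition maps. The identity map of a nonintegrable center shows the difference. Our contribution is the passage from one map to the whole system.

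In the algebraic case we use Jouanolou's argument \cite{Jou,Ghys}, in the way Hrushovski applied it to first order equations, see \cite{FM}. Regarding one of two points as a parameter is a familiar device in functional transcendence; compare \cite{BCFN}, where the structure group is finite dimensional. Theorem \ref{thmain} is in the tradition of H\"older's theorem on the Gamma function and of the theorem of Becker and Bergweiler \cite{BB} on conjugacies of rational maps. We know of no earlier hypertranscendence theorem for Poincar\'e maps of polynomial systems.

The proof does not locate the curves of $\mathcal{E}$, so it does not decide the question for one prescribed section. We do not know whether $\mathcal{E}$ can always be taken empty.

Section \ref{sect2} contains the auxiliary results and the proofs. Section \ref{sect3} gives examples of limit cycles with each value of $\nu(\X)$, and shows that the restrictions in Theorems \ref{thorder} and \ref{thtrans} are needed.

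\section{Auxiliary results and proofs \label{sect2}}

All fields below contain $\C$ and all derivations are $\C$--linear. A {\it frame} is a field $N$ with two derivations $D$ and $\partial\neq0$ such that
\begin{equation}\label{frame}
\partial D-D\partial=g\,\partial\qquad\mbox{for some }g\in N.
\end{equation}
The model is $D=\partial_t+f(t,y)\partial_y$, $\partial=\partial_y$, $g=\partial f$. A {\it structure} of order $1$, $2$ or $3$ is a solution in $N$ of, respectively,
\begin{align}
Dc+m\,g\,c&=0,\qquad c\neq0,\quad m\geq1\mbox{ an integer},\label{E1}\\
Du+g\,u+\partial g&=0,\label{E2}\\
DS+2g\,S+\partial^2g&=0.\label{E3}
\end{align}
By (\ref{frame}), if $c$ solves (\ref{E1}) then $u=\partial c/(mc)$ solves (\ref{E2}), and if $u$ solves (\ref{E2}) then $S=\partial u-u^2/2$ solves (\ref{E3}).

Suppose that $H$ lies in a frame extending $N$, with $DH=0$ and $\partial H\neq0$. Induction on $j$ shows that the elements $h_j=\partial^jH$ satisfy the {\it variational system}
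\begin{equation}\label{var}
D\mathbf{h}=-\gamma\,\mathbf{h}',\qquad \mathbf{h}(s)=\sum_{j\geq1}h_j\frac{s^j}{j!},\qquad \gamma(s)=\sum_{j\geq1}\partial^{j-1}g\,\frac{s^j}{j!}.
\end{equation}
Here $D$ acts on the coefficients and the prime is $d/ds$. The $j$-th equation says that $Dh_j+jgh_j$ is a certain $N$--linear combination of $h_1,\ldots,h_{j-1}$. The first three are
\[
\begin{gathered}
Dh_1=-gh_1,\qquad Dh_2=-2gh_2-(\partial g)h_1,\\
Dh_3=-3gh_3-3(\partial g)h_2-(\partial^2g)h_1 .
\end{gathered}
\]
Thus, for any solution with $h_1\neq0$, the expressions
\begin{equation}\label{inv}
h_1^m,\qquad \frac{h_2}{h_1},\qquad \frac{h_3}{h_1}-\frac32\Big(\frac{h_2}{h_1}\Big)^2
\end{equation}
solve (\ref{E1}), (\ref{E2}) and (\ref{E3}).

Let $L=\C(x,y)$. A frame on $L$ is {\it adapted} if $D$ is a nonzero multiple of $\X$ and $\partial$ is not a multiple of $\X$. The {\it standard frame} is $D=\X/P$, $\partial=\partial_y$. The first lemma is classical. It shows in particular that $\nu(\X)$ does not depend on the affine coordinates.

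\begin{lemma}\label{lemframes}
Consider an adapted frame and $n\in\{1,2,3\}$.
\begin{itemize}
\item[{\rm (a)}] For a first integral $H$, the rationality of the $n$-th expression in {\rm (\ref{inv})} does not depend on the adapted frame.
\item[{\rm (b)}] Near a point where $D$ and $\partial$ are regular and independent, and where a given structure of order $n$ is regular (and nonzero if $n=1$), this structure is the $n$-th expression in {\rm (\ref{inv})} for some first integral $H$ with $dH\neq0$. Hence $\nu(\X)\leq n$ if and only if the frame has a structure of order $n$.
\item[{\rm (c)}] A structure has no pole (and no zero if $n=1$) along a noninvariant irreducible curve at whose generic point $D$ and $\partial$ are regular and independent.
\end{itemize}
\end{lemma}
{\em Proof.} (a) Put $h=\partial H$, $u=\partial h/h$, $S=\partial u-u^2/2$, and let $\tilde\partial=\alpha\partial+\beta D$ with $\alpha\neq0$. Using (\ref{E1}) and (\ref{E2}), the corresponding quantities for $\tilde\partial$ are
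\begin{equation}\label{change}
\tilde h=\alpha h,\qquad \tilde u=\alpha u+r,\qquad \tilde S=\alpha^2S+\tilde\partial r-\frac{r^2}{2}-\alpha\beta\,\partial g,
\end{equation}
where $r=\tilde\partial\alpha/\alpha-\beta g\in L$.

(b) On the integral curve of $\partial$ through the point, the required equality is an ordinary differential equation for $H$. Solve it with $\partial H\neq0$ and extend $H$ as a first integral. Both sides of the equality satisfy the same linear equation along the orbits, and they agree on a transversal. So they coincide.

(c) The derivation $D$ raises by one the order of a pole along such a curve, while $g$, $\partial g$ and $\partial^2g$ are regular there. This is incompatible with (\ref{E1})--(\ref{E3}) and with the equation for $1/c$. \bbox

{\em Proof of Theorem} \ref{thmain}(a). Let $\Pi:\Sigma_1\to\Sigma_2$ be a transition map, with $\Sigma_i$ contained in the irreducible curve $R_i=0$. Exchanging $x$ and $y$ for that curve if necessary, we take the adapted frame
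\[
D_i=\frac{\X}{\X R_i},\qquad \partial_i=\partial_y-\frac{\partial_yR_i}{\partial_xR_i}\,\partial_x .
\]
It is regular at the generic point of $\Sigma_i$, and $\partial_i$ differentiates along $\Sigma_i$. By Lemma \ref{lemframes}, near a generic point of $\Sigma_1$ there is a first integral $H$ whose expression of order $\nu(\X)$ is rational in both frames. Continue $H$ along the orbit up to $\Sigma_2$. Its restrictions to the two sections satisfy $H_1=H_2\circ\Pi$. According to the value of $\nu(\X)$, the chain rule gives
\[
\begin{gathered}
c_2(\Pi)\,(\Pi')^m=c_1,\qquad \frac{\Pi''}{\Pi'}+u_2(\Pi)\,\Pi'=u_1,\qquad\mbox{or}\\
\frac{\Pi'''}{\Pi'}-\frac32\Big(\frac{\Pi''}{\Pi'}\Big)^2+S_2(\Pi)\,(\Pi')^2=S_1 ,
\end{gathered}
\]
where $c_i\not\equiv0$, $u_i$ and $S_i$ are algebraic functions of the parameter of $\Sigma_i$. \bbox

The next lemma produces structures from algebraic relations. The relations are only required to be compatible with $D$.

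\begin{lemma}\label{lemlie}
Let $(N,D,\partial)$ be a frame. Suppose that a differential field extension of $(N,D)$ contains a solution $\eta_1\neq0,\eta_2,\ldots,\eta_n$ of the first $n$ equations of {\rm (\ref{var})}, and that these elements are algebraically dependent over $N$. Then $N$ has a structure of order at most $\min(n,3)$.
\end{lemma}
{\em Proof.} Take the least $n$ for which such a solution exists in some extension. If $n=1$, the norm of $\eta_1$ solves (\ref{E1}). Assume $n\geq2$. Let $h_1,h_2,\ldots$ be indeterminates, extend $D$ by (\ref{var}), and put $N_j=N(h_1,\ldots,h_j)$.

We first claim that
\begin{equation}\label{const}
w\in N_{n-1},\quad Dw=0\qquad\Longrightarrow\qquad w\in N.
\end{equation}
Otherwise write $w=A/B$ with coprime polynomials, not both in $N$. Then $DA=\mu A$ and $DB=\mu B$ for a polynomial $\mu$. The polynomials $A-aB$, $a\in\Q$, are pairwise coprime and at most one of them lies in $N$. So one of them has an irreducible factor $F$ which is not a multiple of $h_1$, and $F$ divides $DF$. The fraction field of $N[h_1,\ldots,h_{n-1}]/(F)$ then contradicts the minimality of $n$.

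By minimality again, we can identify $\eta_j$ with $h_j$ for $j<n$, and $\eta_n$ is algebraic over $N_{n-1}$. The mean $\varphi\in N_{n-1}$ of the conjugates of $\eta_n$ also solves the $n$-th equation. Therefore
\[
J=\frac{h_n-\varphi}{h_1^n}\qquad\mbox{satisfies}\qquad DJ=0 .
\]
For $i\geq0$ define an $N$--linear derivation $e_i$ by $e_i\mathbf{h}=\mathbf{h}^{i+1}$. Evaluating on $\mathbf{h}$, we see that $e_i$ commutes with $D$ and that $[e_i,e_l]=(l-i)e_{i+l}$. Moreover, $e_ih_j$ is a polynomial in $h_1,\ldots,h_{j-i}$, it vanishes for $j\leq i$, and $e_{j-1}h_j=j!\,h_1^j$. In particular $e_{n-1}J=n!$.

For $i\geq1$ the element $e_iJ$ lies in $N_{n-1}$ and is killed by $D$. By (\ref{const}) it lies in $N$, so it is killed by every $e_l$. If $n\geq4$, this gives $(n-3)\,n!=[e_1,e_{n-2}]J=0$, which is absurd. Thus $n\in\{2,3\}$.

Subtract $Jh_1^{n-1}$ from the $n$-th expression in (\ref{inv}). The result $\psi$ lies in $N_{n-1}$, and it solves (\ref{E2}) if $n=2$ and (\ref{E3}) if $n=3$. In the second case $e_0\psi$ and $e_1\psi$ solve the homogeneous equation, so by (\ref{const}) both belong to $Nh_1^2$. Then $e_1\psi=[e_0,e_1]\psi=2e_1\psi$, and $e_1\psi=0$. As $e_1=2h_1^2\,\partial/\partial h_2$ on $N_2$, we have $\psi\in N(h_1)$ in both cases. Finally, expand $\psi$ in $N((h_1))$. Since $D(ah_1^j)=(Da-jga)h_1^j$ for $a\in N$, the constant term of $\psi$ is a structure of order $n$. \bbox

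We now let the section move. Let $(M,\delta)$ be a differential field. Let $R\in M[x,y]$ be irreducible over the algebraic closure $\overline M$ and divide neither $R_x$ nor $\X R$. We denote by $R^\delta$ the polynomial obtained by applying $\delta$ to the coefficients, and we say that $R$ {\it moves} if it does not divide $R^\delta$.

The function field of the curve is $M(y,\xi)$, where $R(\xi,y)=0$. Extend $\delta$ to it by $\delta y=0$, and let $\partial$ be the $M$--linear derivation with $\partial y=1$. Put
\begin{equation}\label{moving}
\kappa=-\frac{R^\delta}{\X R},\qquad f=\kappa\,Q,\qquad D=\delta+f\partial ,
\end{equation}
all polynomials being evaluated at $(\xi,y)$. Differentiating $R(\xi,y)=0$ gives
\begin{equation}\label{Dxi}
D\xi=\kappa P,\qquad Dy=\kappa Q .
\end{equation}
We obtain a frame with $g=\partial f$, which we denote by $M(R)$. When $M$ is a field of functions of $t$ and $R$ moves, $D$ is a multiple of $\X$ written in the coordinates $(t,y)$.

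The next two lemmas bring a structure of $M(R)$ back to the plane.

\begin{lemma}\label{lemdescent}
Suppose that $M$ has finite transcendence degree over $\C$, that $R$ moves, and that $M(R)$ has a structure. Then $\nu(\X)\leq3$.
\end{lemma}
{\em Proof.} We may assume that the structure $S$ has order $3$. Adjoin three indeterminates $H,h,u$ to $M(R)$ and put
\[
\begin{array}{lll}
\partial H=h,\quad&\partial h=uh,\quad&\partial u=S+u^2/2,\\[1mm]
DH=0,&Dh=-gh,&Du=-gu-\partial g .
\end{array}
\]
Relation (\ref{frame}) holds on $H$ and $h$, and on $u$ it is exactly (\ref{E3}). So we have a frame $N$ of finite transcendence degree over $\C$.

Since $R$ moves, $\kappa\neq0$ and $\delta\xi=-R^\delta/R_x\neq0$. On $N$ define $\partial_1=(D-f\partial)/\delta\xi$ and $\partial_2=\partial-(\partial\xi)\partial_1$. Then $\partial_1\xi=\partial_2y=1$ and $\partial_1y=\partial_2\xi=0$. It follows that $\xi$ and $y$ are algebraically independent over $\C$, and we identify $L$ with $\C(\xi,y)$. The bracket $[\partial_1,\partial_2]$ is a combination of $\partial_1$ and $\partial_2$ that kills $\xi$ and $y$, so it vanishes. By (\ref{Dxi}), $D=\kappa(P\partial_1+Q\partial_2)$.

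Thus the standard frame of $L$ extends to $N$, and $P\partial_1H+Q\partial_2H=0$. We have $\partial_2H\neq0$, because otherwise $\partial_1H=0$ and $h=0$. The elements $\partial_2^jH$, $j\geq1$, solve the variational system of the standard frame. They lie in $N$, so finitely many of them are algebraically dependent over $L$. Lemmas \ref{lemlie} and \ref{lemframes} give $\nu(\X)\leq3$. \bbox

For a pencil of lines through a regular point, the order is preserved as well.

\begin{lemma}\label{lempencil}
Suppose that $\X(0,0)\neq0$ and $R=x-ty$, where $t\in M$ and $\delta t=1$.
\begin{itemize}
\item[{\rm (a)}] If $M(R)$ has a structure of order $n$, then $\nu(\X)\leq n$.
\item[{\rm (b)}] If $M(R)$ contains an element $H$ with $DH=0$ and $\partial H\neq0$, then {\rm (\ref{sys})} has a nonconstant rational first integral.
\end{itemize}
\end{lemma}
{\em Proof.} Here $M(R)=M(y)$ and $f=yQ/(P-tQ)$, evaluated at $(ty,y)$. The subfield $\C(t,y)=L$ is an adapted frame. Since the origin is regular, $f\in y\,\C(t)[[y]]$, and $D$ and $\partial$ extend termwise to $M((y))$.

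Take a holomorphic first integral which vanishes at the origin and has nonzero differential there. Substituting $x=ty$ gives a series $\eta\in\C[t][[y]]$ of order one in $y$ with $D\eta=0$. Every element of $M((y))$ has a unique expansion $\sum a_j\eta^j$ with $a_j\in M$, and its image by $D$ is $\sum(\delta a_j)\eta^j$. So, if $M_0$ is the kernel of $\delta$ in $M$, the kernel of $D$ is $M_0((\eta))\subset M_0(t)((y))$.

This kernel contains $H$ in case (b). In case (a), let $u_\eta$ and $S_\eta$ be the last two expressions in (\ref{inv}) for $\eta$. The kernel contains, according to the value of $n$,
\[
\frac{c}{(\partial\eta)^m},\qquad \frac{u-u_\eta}{\partial\eta},\qquad\mbox{or}\qquad\frac{S-S_\eta}{(\partial\eta)^2}.
\]
In every case the given element of $M(y)$ has all its Laurent coefficients in $M_0(t)$. These coefficients eventually satisfy a linear recurrence over $M$, hence also one over $M_0(t)$. The element therefore lies in $M_0(t,y)$.

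Note that $t$ is transcendental over $M_0$. Write the element as a quotient of polynomials in $t,y$ over a finitely generated $\C$--algebra $A\subset M_0$. Choose a homomorphism $A\to\C$ that annihilates neither the denominator nor, when relevant, the numerator of $c$ or of $\partial H$. We obtain a solution of the same equation in $L$. This proves (b), and (a) follows from Lemma \ref{lemframes}. \bbox

The following lemma will deal with algebraic return maps. Its proof is Jouanolou's argument \cite{Jou,Ghys}. A {\it solution} of $M(R)$ is a point $(\zeta,z)$ of the curve $R=0$ at which $R_x\,\X R\neq0$ and which satisfies $\delta z=f(\zeta,z)$.

\begin{lemma}\label{lemjou}
Suppose that $M$ is a finitely generated field over $\C$ and that $M(R)$ has infinitely many solutions with coordinates in $\overline M$. Then $M(R)$ has a structure of order $1$, and it contains an element $H$ with $DH=0$ and $\partial H\neq0$.
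\end{lemma}
{\em Proof.} Choose a smooth complex projective variety $W$ with function field $M(R)$ and with a morphism onto a projective model of $M$. The generic fiber is the smooth projective curve over $M$ defined by $R$. Its closed points correspond to the prime divisors of $W$ that dominate the base. Evaluation at a solution commutes with the derivations, so $D$ preserves the local ring of that point and its maximal ideal. We thus have infinitely many prime divisors $Z_i$ that dominate the base and are invariant by the rational vector field $D$.

We use the residue theorem of Weil \cite{Weil}: a finite combination $\sum\lambda_iZ_i$, $\lambda_i\in\C$, whose class in $H^2(W,\C)$ is zero is the residue of a closed rational $1$--form $\omega$. Locally $\omega=\sum\lambda_i\,dr_i/r_i$ plus a holomorphic form, where $r_i=0$ is an equation of $Z_i$.

Let $\Delta$ be the polar divisor of $D$. By invariance, $\omega(D)$ has no pole along the $Z_i$, so it belongs to $H^0(W,\mathcal{O}(\Delta))$. This space and $H^2(W,\C)$ are finite dimensional. Hence any infinite set of the $Z_i$ supports the nonzero residue of a form $\omega$ with $\omega(D)=0$. For $c=\omega(\partial)$ we get
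\[
0=d\omega(\partial,D)=\partial(\omega(D))-Dc-\omega([\partial,D])=-Dc-gc .
\]
The restriction of $\omega$ to the generic fiber is $c\,dy$, and its poles are exactly the $Z_i$ with $\lambda_i\neq0$. So $c$ is a structure of order $1$.

Two disjoint infinite sets of divisors give two such structures $c_1$, $c_2$, and the forms $c_1dy$, $c_2dy$ have different poles. Then $H=c_1/c_2$ is not in $M$, which is the kernel of $\partial$, and $DH=0$. \bbox

We turn to transition maps. Let $\Pi_0$ be a transition map from a point $q=(x_0,y_0)$ of the curve $R_0=0$ to a point $\tilde q$ of the curve $\tilde R_0=0$. Here $R_0$ and $\tilde R_0$ are irreducible real polynomials whose $x$--derivatives do not vanish at $q$ and $\tilde q$ respectively. They are irreducible over $\C$, since they vanish on real arcs.

Normalize one nonzero coefficient of each polynomial to be $1$. Let $\lambda$ be the vector of all the other coefficients, up to the respective degrees, regarded as a complex variable near its value $\lambda_0$. Near $q$ and $\tilde q$ the curves are graphs $x=\xi(\lambda,y)$ and $x=\tilde\xi(\lambda,y)$. Let $\Phi_\tau$ be the flow of $\X$. By transversality and the implicit function theorem, the transition time and the transition map extend uniquely to holomorphic germs $\tau(\lambda,y)$ and $\Pi(\lambda,y)$ such that
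\[
\Phi_{\tau(\lambda,y)}\big(\xi(\lambda,y),y\big)=\big(\tilde\xi(\lambda,\Pi(\lambda,y)),\Pi(\lambda,y)\big).
\]
Substituting a nonconstant holomorphic germ $\lambda(t)$ with $\lambda(0)=\lambda_0$ gives a triple $(R,\tilde R,\Pi(t,y))$, which we call a {\it deformation} of $\Pi_0$.

Let $\mathcal{M}$ be the field of meromorphic germs at $(t,y)=(0,y_0)$, and let $K$ be the subfield of germs that depend only on $t$. The polynomials $R,\tilde R\in K[x,y]$ are irreducible over $\overline K$, because reducibility is a closed condition on forms of a given degree. By the normalization, at least one of them moves for $\delta=\partial_t$. The {\it order} of the deformation is the transcendence degree of $K(y,\Pi,\Pi_y,\Pi_{yy},\ldots)$ over $K(y)$.

\begin{lemma}\label{lemdef}
Suppose that a transition map of order $n<\infty$ has been selected for each member of an uncountable set of pairs of irreducible curves. Then, in suitable linear coordinates and with a suitable base point, one of these maps has a deformation of order at most $n$.

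If the selected maps are Poincar\'e maps of return sections, we can take $\tilde R=R$, with the base point in a return section which is a graph over an interval $I$ of the $y$--axis and on which $\partial_xR_0\neq0$. If in addition the curves are lines $x=\lambda y$, the coordinates can be kept and $\lambda(t)=\lambda_0+t$.
\end{lemma}
{\em Proof.} Among three fixed pairwise independent linear forms, one is nonconstant on both curves of uncountably many pairs. Take it as $y$. Moving each base point along its section, we may assume that $y_0$ is rational and that the two $x$--derivatives do not vanish.

In a return section, the iterates of a point that is not fixed form a monotone sequence. The open subarc between a sufficiently high iterate and the limit of the sequence is again a return section, and it avoids the finitely many zeros of $\partial_xR_0$. In this case we choose the base point there.

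For uncountably many pairs, the degrees of the curves, the normalized coefficients, the number $y_0$ and the degree $d$ of the differential equation are the same. The corresponding points $(\lambda,x_0,\tau)$ form an uncountable subset of a Euclidean space. So one of them, with parameter $\lambda_0$, is a limit of others. By uniqueness in the implicit function theorem, the maps selected for the nearby points are the germs $\Pi(\lambda,\cdot)$.

Consider the Wronskian, with respect to $y$, of all monomials of degree at most $d$ in $y,\Pi,\ldots,\partial_y^n\Pi$. The values of $\lambda$ for which it vanishes identically in $y$ form a complex analytic set, and $\lambda_0$ is not isolated in it. This set therefore contains a nonconstant holomorphic curve $\lambda(t)$ through $\lambda_0$. Along this curve the Wronskian is zero in $\mathcal{M}$, so the monomials are linearly dependent over $K$.

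For the last two assertions, apply the same argument in the subspace $\tilde R=R$, or in the one dimensional space of lines $x=\lambda y$. \bbox

The central step is the following. In the transcendental case, we treat the end point of the transition as a parameter. This turns the equation for $\Pi$ into an algebraic relation for the variational system at the initial point.

\begin{proposition}\label{propkey}
Let $(R,\tilde R,\Pi)$ be a deformation of order $n<\infty$. Assume either that $n\geq1$, or that $n=0$ and the deformation comes from a return section as in Lemma {\rm \ref{lemdef}}. Then there is a differential field $(M,\delta)$ of finite transcendence degree over $\C$, which contains the coefficients of $R$ and of $\partial_tR$ and satisfies $R^\delta=\partial_tR$, with the following property.
\begin{itemize}
\item[{\rm (a)}] If $n\geq1$, then $M(R)$ has a structure of order at most $\min(n,3)$.
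\item[{\rm (b)}] If $n=0$, then $M(R)$ has a structure of order $1$ and contains an element $H$ with $DH=0$ and $\partial H\neq0$.
\end{itemize}
\end{proposition}
{\em Proof. Step 1: the motion of $\Pi$.} Let $f(t,y)$ and $\tilde f(t,y)$ be given by (\ref{moving}) for $R$ and $\tilde R$, with $\delta=\partial_t$. On $\mathcal{M}$ put $\partial=\partial_y$ and $D=\partial_t+f\partial$. Write $z=z_0=\Pi$, $z_j=\partial^j\Pi$ and $\zeta=\tilde\xi(t,\Pi)$.

Take a local first integral with nonzero differential at $\tilde q$, and transport it to $q$ by the flow. Its restrictions $G(t,y)$ and $\tilde G(t,y)$ to the two families of curves satisfy $G=\tilde G(t,\Pi)$ and $\tilde G_y\neq0$. By (\ref{Dxi}), $G_t+fG_y=0$ and $\tilde G_t+\tilde f\tilde G_y=0$. Applying $D$ to $G=\tilde G(t,\Pi)$ gives
\begin{equation}\label{Dz}
Dz=\tilde f(t,z).
\end{equation}
Consider the formal series
\[
\mathbf{z}(s)=\sum_{j\geq1}z_j\frac{s^j}{j!},\qquad \tilde\gamma(s)=\tilde f(t,z+s)-\tilde f(t,z),
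\]
and recall that $\gamma(s)=f(t,y+s)-f(t,y)$. Writing (\ref{Dz}) at $y+s$ and at $y$ and subtracting, we get
\begin{equation}\label{Dzz}
D\mathbf{z}=\tilde\gamma(\mathbf{z})-\gamma\,\mathbf{z}' .
\end{equation}

{\em Step 2: reduction to finite transcendence degree.} Let $B=\{y,z_0,\ldots,z_{n-1}\}$, so that $B=\{y\}$ if $n=0$. This set is algebraically independent over $K$, and there is a nonzero relation $\mathcal{F}(y,z_0,\ldots,z_n)=0$ with coefficients in $K$. Let $k$ be the algebraic closure in $K$ of the field generated over $\C$ by the coefficients of $\mathcal{F}$, $R$, $\tilde R$, $\partial_tR$ and $\partial_t\tilde R$. Let $\Omega$ be the algebraic closure of $k(B)$ in $\mathcal{M}$. Both fields have finite transcendence degree over $\C$.

Since $z_n\in\Omega$, the field $\Omega$ is stable under $\partial$. It contains $\xi$, $\zeta$, $f$, $\tilde f(t,z)$, all the $z_j$, and the coefficients of $\gamma$ and $\tilde\gamma$. By (\ref{Dz}) and (\ref{Dzz}) it also contains every $\partial_tz_j$.

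The field $k$ need not be stable under $\partial_t$, so we modify this derivation. The extension $K/k$ is regular, and $K$ and $\Omega$ are free over $k$. They are therefore linearly disjoint \cite[Chapter VIII, \S4]{Lang}, and the $K$--linear span of $\Omega$ is $K\otimes_k\Omega$. The derivation $\partial_t$ maps $k$ and $B$ into this $\Omega$--vector space. By implicit differentiation, it maps the whole of $\Omega$ into it. Choose a $k$--linear map $\rho:K\to k$ with $\rho(1)=1$ and put
\[
\delta=(\rho\otimes1)\circ\partial_t:\Omega\longrightarrow\Omega,\qquad \widehat D=\delta+f\partial .
\]
Since $\rho\otimes1$ is $\Omega$--linear, $\delta$ is a derivation. It preserves $k$, and $\delta\omega=\partial_t\omega$ whenever $\partial_t\omega\in\Omega$. In particular $R^\delta=\partial_tR$, $\widehat Dy=f$, and both (\ref{Dz}) and (\ref{Dzz}) remain true with $\widehat D$ in place of $D$.

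{\em Step 3: the case $n\geq1$.} Adjoin indeterminates $w_1,\ldots,w_n$ to $\Omega$, and let $\mathbf{w}(s)=\sum_jw_js^j/j!$. Extend $\widehat D$ by $\widehat D\mathbf{w}=-\tilde\gamma\,\mathbf{w}'$ modulo $s^{n+1}$. The field
\[
M=k(z,\zeta,w_1,\ldots,w_n)
\]
is stable under $\widehat D$, because $\tilde f(t,z)$ and the coefficients of $\tilde\gamma$ lie in $k(z,\zeta)$. We give $M$ this derivation, which extends $\delta|_k$.

As $n\geq1$, the element $y$ is transcendental over $M$. So $M(y,\xi)$ is the function field of $R$ over $M$. On it, $\widehat D$ is the derivation $D$ of the frame $M(R)$, since the two agree on $M$ and on $y$. The series $\gamma$ of this frame is the same as before.

Put $\mathbf{h}=\mathbf{w}\circ\mathbf{z}$. By (\ref{Dzz}), modulo $s^{n+1}$,
\[
\widehat D\mathbf{h}=-\tilde\gamma(\mathbf{z})\,\mathbf{w}'(\mathbf{z})+\mathbf{w}'(\mathbf{z})\big(\tilde\gamma(\mathbf{z})-\gamma\,\mathbf{z}'\big)=-\gamma\,\mathbf{h}' .
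\]
Thus $h_1,\ldots,h_n$ solve the variational system of $M(R)$, and $h_1=w_1z_1\neq0$. They belong to $M(y,z_1,\ldots,z_n)$, whose transcendence degree over $M(y)$ is at most $n-1$. Hence they are algebraically dependent over $M(R)$, and Lemma \ref{lemlie} gives (a).

{\em Step 4: the case $n=0$.} Now $\tilde R=R$, and $\Pi_0$ maps $I$ into itself without being the identity. We show that all its iterates give solutions. The functions $\xi(t,y)$ and $\Pi(t,y)$ extend holomorphically to a neighborhood of $\{0\}\times I$. Equation (\ref{Dz}) and the relation $\mathcal{F}(y,\Pi)=0$ persist there by analytic continuation. Define germs in $\mathcal{M}$ by
\[
z^{[0]}=y,\qquad z^{[j+1]}=\Pi(t,z^{[j]}),\qquad \zeta^{[j]}=\xi(t,z^{[j]}).
\]
The $z^{[j]}$ are pairwise distinct, since $\Pi_0$ is increasing and is not the identity near $y_0$. Each of them is transcendental over $K$, because $\partial z^{[j]}\neq0$. From $\mathcal{F}(z^{[j]},z^{[j+1]})=0$ we deduce inductively that all the $z^{[j]}$ and $\zeta^{[j]}$ lie in $\Omega$. The chain rule and (\ref{Dz}) give $Dz^{[j]}=f(t,z^{[j]})$. Hence $\partial_tz^{[j]}\in\Omega$, and $\widehat Dz^{[j]}=f(t,z^{[j]})$ as well.

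Choose a finitely generated subfield of $\Omega$ which contains the coefficients of $R$ and $\partial_tR$ and over which $\Omega$ is algebraic. Let $M$ be obtained by adjoining to it the images of its generators by $\widehat D$. Implicit differentiation shows that $M$ is stable under $\widehat D$, which we take as its derivation. Form the frame $M(R)$ with a new indeterminate. The points $(\zeta^{[j]},z^{[j]})$ are infinitely many solutions of it, and they are algebraic over $M$. Lemma \ref{lemjou} gives (b). \bbox

{\em Proof of Theorem} \ref{thmain}(b). Suppose that uncountably many irreducible curves contain a return section whose Poincar\'e map has finite order. The order is the same for uncountably many of them. Lemma \ref{lemdef} provides a deformation of finite order with $\tilde R=R$, so $R$ moves. By Proposition \ref{propkey}, $M(R)$ has a structure for some $M$ of finite transcendence degree. Lemma \ref{lemdescent} gives $\nu(\X)\leq3$, against the hypothesis. \bbox

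{\em Proof of Theorem} \ref{thtrans}. Suppose that uncountably many pairs have a transition map of finite positive order. By Lemma \ref{lemdef}, one of these maps $\Pi_0$ has a deformation of finite order. This order is positive. Indeed, a relation $\mathcal{F}(y,\Pi)=0$ over $K$ can be scaled so that its coefficients are holomorphic and do not all vanish at $t=0$, and then $\Pi_0$ would be algebraic.

Replacing $\Pi(t,\cdot)$ by its inverse does not change the order, so we may assume that $R$ moves. Proposition \ref{propkey}(a) and Lemma \ref{lemdescent} give $\nu(\X)\leq3$, a contradiction. \bbox

The remaining statements need one elementary fact. Let $U$ be the complement in $\C^2$ of the finite set $\{P=Q=0\}$.

\begin{lemma}\label{lemnofi}
If {\rm (\ref{sys})} has a return section, then every holomorphic map $H:U\to\mathbb{P}^1$ which is constant along the orbits is constant. In particular, there is no nonconstant rational first integral.
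\end{lemma}
{\em Proof.} Suppose that $H$ is not constant. Take a nonperiodic orbit that meets the return section $\Sigma$ infinitely many times. By the Remmert--Stein theorem, the closure in $\C^2$ of the level set of $H$ containing this orbit is an analytic curve. It meets the irreducible algebraic curve containing $\Sigma$ in an infinite bounded set, so it contains that curve. Then $H$ is constant on the transversal $\Sigma$, and hence everywhere, a contradiction. The last assertion follows because a rational first integral has no indeterminacy at a regular point. \bbox

{\em Proof of Theorem} \ref{thorder}. By Theorem \ref{thmain}(a) the order never exceeds $\nu(\X)$. Move $p$ to the origin. Suppose that for some finite $n<\nu(\X)$ uncountably many lines $x=\lambda y$ contain a return section whose Poincar\'e map has order $n$. Lemma \ref{lemdef} gives a deformation of order $n'\leq n$ with $R=x-(\lambda_0+t)y$. We apply Proposition \ref{propkey}, and then Lemma \ref{lempencil} with $\lambda_0+t$ in place of $t$.

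If $n'\geq1$, we obtain $\nu(\X)\leq n'$, contrary to the choice of $n$. If $n'=0$, we obtain a nonconstant rational first integral, contrary to Lemma \ref{lemnofi}. \bbox

{\em Proof of Corollary} \ref{corcurves}. Suppose that $\nu(\X)\leq3$, and let $S$ be a structure of order $3$ for the standard frame. We have $Q\not\equiv0$, since there are no invariant lines. Let $\tilde S$ be the structure that (\ref{change}) associates with $S$ in the frame $(\X/Q,\partial_x)$. By Lemma \ref{lemframes}(c), $S$ is holomorphic where $P\neq0$ and $\tilde S$ is holomorphic where $Q\neq0$.

By Lemma \ref{lemframes}(b), near each point of $U$ there is a first integral whose Schwarzian derivative in the corresponding frame is $S$ or $\tilde S$. It is unique up to a M\"obius transformation, and by (\ref{change}) the two conditions agree where both apply. So one such first integral can be continued, with values in $\mathbb{P}^1$, along every path in $U$. As $U$ is simply connected, the continuation is single valued. This contradicts Lemma \ref{lemnofi}. \bbox

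{\em Proof of Corollary} \ref{corV}. The restriction $V|_\Sigma$ is not identically zero, since otherwise $V$ would vanish on an open set. If it had finite order, so would the function $v$ in (\ref{ggg}) and any local primitive of $1/v$. Near a generic point, (\ref{ggg}) says that $\Pi=\Theta_2^{-1}\circ\Theta_1$ for two such primitives. Then $\Pi$ would have finite order, contrary to Theorem \ref{thmain}(b). \bbox

\section{Examples \label{sect3}}

The first example applies our results to Li\'enard systems. The second one exhibits limit cycles with $\nu(\X)=1,2,3$, and shows that the point $p$ of Theorem \ref{thorder} has to be regular. The third one shows that the algebraic alternative in Theorem \ref{thtrans} does occur.
\medskip

{\bf Example 1.} Consider the polynomial Li\'enard system
\[
\dot x=y,\qquad \dot y=-a(x)\,y-b(x).
\]
Odani \cite{Odani} proved that it has no invariant algebraic curve if $a$ and $b$ are nonzero, $\deg a\geq\deg b$ and $b/a$ is not constant. By Corollary \ref{corcurves}, the Poincar\'e map of any limit cycle of such a system is hypertranscendental on all algebraic sections outside countably many curves.

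This covers every limit cycle of every classical Li\'enard equation $\ddot x+a(x)\dot x+x=0$. Indeed, Odani's conditions fail only if $a$ is constant or is a constant multiple of $x$. The system is then linear or reversible, and it has no limit cycles.

In particular the conclusion holds for the van der Pol oscillator
\begin{equation}\label{vdp}
\dot x=y,\qquad \dot y=-x+\varepsilon(1-x^2)y
\end{equation}
and every $\varepsilon\neq0$. Its limit cycle is hyperbolic, so it has an analytic inverse integrating factor $V$ near the cycle \cite{EP}, and (\ref{ggg}) holds. By Corollary \ref{corV}, the restriction of $V$ to the same sections is hypertranscendental too. Thus the two functions in (\ref{ggg}) are both analytic, and neither can be expressed through solutions of algebraic differential equations. In particular the return map is not Pfaffian on these sections.
\medskip

{\bf Example 2.} Consider the systems
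\[
\dot x=-y(x^2+y^2)+xF(x,y),\qquad \dot y=x(x^2+y^2)+yF(x,y),
\]
with $F$ even and $F(0,0)=1$. Systems reducible in a similar way are a known source of explicit limit cycles, see \cite{GGT}. With the polar angle $\theta$ and $\varrho=x^2+y^2$, the orbits satisfy $d\varrho/d\theta=2F$. We use the adapted frame $D=\partial_\theta+2F\partial_\varrho$, $\partial=\partial_\varrho$, and put $\omega=e^{2i\theta}$. The field $L$ has degree two over $\C(\omega,\varrho)$. Taking a norm or a trace, we may look for structures in this subfield. As in Lemma \ref{lemframes}(c), their poles in the variable $\varrho$, and also their zeros if the order is $1$, are solutions that are algebraic over $\C(\omega)$.

First let $F=1-(x^2+y^2)+a(x^2-y^2)$, so that
\[
\frac{d\varrho}{d\theta}=2-2(1-a\cos2\theta)\,\varrho .
\]
On each ray the return map is affine in $\varrho$, with slope $e^{-4\pi}$ and a positive fixed point. So there is a unique limit cycle. For $a=0$, the function $c=1/(1-\varrho)$ is a structure of order $1$, and $\nu(\X)=1$.

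For $a\neq0$ we claim that $\nu(\X)=2$. Since $\partial g=0$, the function $u=0$ is a structure of order $2$. An algebraic solution would give, by taking the mean of its conjugates, a rational solution, which must be a Laurent polynomial in $\omega$. The terms of highest and lowest degree of $\varrho\cos2\theta$ show that there is none. A structure of order $1$ would therefore depend on $\omega$ alone and satisfy $Dc/c=2m(1-a\cos2\theta)$. This is impossible, because the left side is bounded as $\omega\to\infty$.

Now let $F=1-(x^2+y^2)^2-a(x^4-y^4)$ with $0<|a|<1$. Then
\[
\frac{d\varrho}{d\theta}=2-2A\varrho^2,\qquad A=1+a\cos2\theta>0 .
\]
On each ray the return map is a M\"obius transformation sending $(0,\infty)$ into a compact subinterval, so there is again a unique limit cycle. We claim that $\nu(\X)=3$. Since $\partial^2g=0$, the function $S=0$ is a structure of order $3$. Comparing leading terms shows that (\ref{E2}) has no solution which is polynomial in $\varrho$. A structure of order $2$ would thus give an algebraic solution $w=1/\varrho$ of $dw/d\theta=2(A-w^2)$.

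At $\omega=\infty$ every branch of $w$ starts with $\pm(a\omega/2)^{1/2}$. Two distinct branches cannot start with the same sign, because the logarithmic derivative of their difference would be unbounded. So there are exactly two branches $w_\pm$, and $(w_+-w_-)^2$ is a rational function of $\omega$ with a pole at $\infty$. By symmetry it also has a pole at $0$. It has no zero at any other point, by uniqueness of solutions. This contradiction proves the claim.

By Theorem \ref{thorder}, on all but countably many lines through a point of the limit cycle, the Poincar\'e maps of these three systems have order exactly $1$, $2$ and $3$. On every line through the singular point at the origin they are algebraic.
\medskip

{\bf Example 3.} Substituting $x=s^2$ in (\ref{vdp}) and rescaling the time, we obtain
\[
\dot s=y,\qquad \dot y=2s\big(-s^2+\varepsilon(1-s^4)y\big).
\]
A structure of order $3$ for this system would give one for (\ref{vdp}), by taking the trace from $\C(s,y)$ to $\C(s^2,y)$. Hence $\nu(\X)=\infty$. The system is reversible with respect to the line $s=0$. Along an orbit that crosses this line, the transition map from any algebraic section to its mirror image is the reflection, which is algebraic. So uncountably many pairs of curves have algebraic transition maps, although the system has no Riccati first integral. It is the infinite set of iterates, used in Step 4 of Proposition \ref{propkey}, that excludes this behavior for return sections.

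\end{document}
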